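# Diffusion Anomaly of Soft Double-Well Fluids: A Fourier Criterion Valid at Every Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically which isotropic potentials make a three-dimensional fluid more mobile under compression. For a class of bounded finite-range potentials, which can have wells of any smooth shape and depth, the high-density behavior is decided by the sign of the Fourier transform. If the transform is positive, the self-diffusion coefficient of Langevin dynamics satisfies $c/\rho\le 1-D/D_0\le C\rho^{-1/4}$, where $D_0$ is the free value. This holds at every temperature and friction, uniformly in the volume. Hence $D$ increases with the density $\rho$, and we show that it does so without cavitation. If the transform is negative somewhere, $D$ stays bounded away from $D_0$. Both cases occur whichever well is deeper. Corresponding finite-time results hold for Newtonian dynamics.

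## 1. Introduction

One would like to read the transport properties of a liquid from the shape of its pair potential. Water is a demanding test, because in part of its phase diagram compression makes the molecules diffuse faster. This diffusion anomaly is usually attributed to a competition between two distances. The simplest models with such a competition are the core-softened potentials of Hemmer and Stell [1], the double wells of Cho, Singh and Robinson [2], and the ramp of Jagla [3].

Netz, Raymundi, Camera and Barbosa [4] simulated 256 particles with the potential

$$U(r)=4(r^{-12}-r^{-6})+\alpha\, e^{-(r-1.7)^2/0.15^2}. \tag{1}$$

For $\alpha=-1.2$ the outer well is the deeper one, and they found the anomaly in the stable fluid. For $\alpha=-0.6$ the inner well is deeper, and the anomaly appeared only after phase separation. Later simulations examined how the anomalous region responds to the depth and softness of each scale [5–7].

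Bounded potentials suggest another point of view. Likos, Lang, Watzlawek and Löwen [8] argued from mean-field theory that such a system remelts under compression if the Fourier transform of the potential is positive (class $Q^+$), and forms clusters otherwise (class $Q^\pm$). Simulations of the Gaussian core model show a diffusion anomaly [9,10]. Wensink et al. [10] saw $D$ return almost to $D_0$, and expected this to be general when clustering is avoided. The same return follows from the one-loop theory of Dean and Lefèvre [11] and from the linearized Dean equation [12].

These dynamical results are numerical or perturbative. On the rigorous side, Osada proved that $D>0$ for Brownian hard-core particles [13], and the absence of phase transitions at all activities is known for special repulsive potentials [14]. We know of no proof that the mobility is recovered at high density at a fixed, arbitrary temperature. The difficulty is that the force on a particle does not become small in this limit.

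Here we prove this recovery for a class of $Q^+$ potentials, with inertia and with a rate, and we prove that it fails in the class $Q^\pm$. It follows that the wells of Eq. (1), with either value of $\alpha$, are compatible with an anomaly at every temperature, without cavitation, once the core is suitably softened. Section 2 defines the model and proves the estimates. Section 3 contains the theorem, its application to double wells, and the conclusions.

## 2. The Model and the Methods

### 2.1 Potentials, ensemble and dynamics

Fix an integer $s\ge218$; this value is not optimized. We call $U$ *soft* if it is continuous, radial and of finite range, and if

$$c|k|^{-2s}\le \hat U(k)\le C|k|^{-2s}\quad\text{for large }|k|.$$

A soft potential belongs to

- $Q^+$ if $\hat U(k)>0$ for all $k$;
- $Q^\pm$ if $\hat U(k)<0$ for some $k$, and $U\ge U_1$ pointwise for some $U_1\in Q^+$.

The last condition prevents collapse. Wendland [15] constructed nonnegative, nonincreasing radial functions on $\mathbb R^3$, with any prescribed support radius, whose transforms lie between two positive multiples of $(1+|k|)^{-2s}$. They belong to $Q^+$.

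Fix any temperature and put $\phi=U/k_BT$. We use units in which $k_BT$ and the mass equal 1 and the ranges of $U$ and $U_1$ are at most 1. Constants $c,C>0$ depend only on $\phi$ and may change from line to line. Throughout, $\rho$ is large.

The particles occupy a periodic cube of side $L\ge\rho$, and their energy is $\mathcal U=\sum_{i<j}\phi(x_i-x_j)$. We use the grand canonical measure $P$ with activity

$$z=\rho\, e^{\rho\hat\phi(0)-\phi(0)/2}.$$

Its expectation is $E$ and its mean density is $\bar n$. We shall see that $\bar n$ is comparable to $\rho$. Define

$$\eta=\sum_i\delta_{x_i},\qquad \xi=\eta-\rho,\qquad u=\phi*\xi,\qquad \langle\zeta,\zeta'\rangle_\phi=\langle\zeta,\phi*\zeta'\rangle .$$

With this activity, $P$ is proportional to $e^{-H(\xi)}\Pi$, where $H(\xi)=\frac12\langle\xi,\xi\rangle_\phi$ and $\Pi$ is the Poisson process of intensity $\rho$.

To tag a particle, we weight each configuration by its particle number $N$ and choose one particle $x_0$ uniformly. The resulting expectation, with Maxwellian velocities, is $E_0$. The position $x_0$ is uniform. The relative positions $r_i=x_i-x_0$ of the other particles have the law

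$$P_0=\frac z{\bar n}\,e^{-\sum_i\phi(r_i)}P=\frac{e^{-u(0)}P}{Ee^{-u(0)}}. \tag{2}$$

The dynamics is

$$dx_i=v_i\,dt,\qquad dv_i=-\nabla_i\mathcal U\,dt-\Gamma v_i\,dt+\sqrt{2\Gamma}\,dB_i ,$$

with independent Brownian motions $B_i$. For $\Gamma>0$, the diffusion coefficient $D$ is the limit of the unwrapped mean-square displacement of $x_0$ divided by $6t$. The limit is taken at fixed $N$ and then averaged with $E_0$. The free value is $D_0=1/\Gamma$.

For Newtonian dynamics, $\Gamma=0$, we use

$$\Delta(t)=E_0|x_0(t)-x_0(0)|^2/3t^2 .$$

This is the finite-time estimator of Ref. [4] divided by its ideal-gas value.

### 2.2 Variational bounds

By cubic symmetry it suffices to consider one coordinate direction $e$. Let $e_0\in\mathbb R^{3N}$ be the vector that moves only the tagged particle, along $e$.

**Lemma 1.** *(i) For every periodic $C^1$ function $F$ of the positions,*

$$\Gamma D\le E_0|e_0+\nabla F|^2,\qquad \Delta(t)^{1/2}\le (E_0|e_0+\nabla F|^2)^{1/2}+\frac2t(E_0F^2)^{1/2}.$$

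*(ii) Let $V$ be a periodic $C^1$ vector field with $\operatorname{div}(Ve^{-\mathcal U})=0$ for each $N$, and $E_0[V\cdot e_0]=1$. Then*

$$\frac1{\Gamma D}\le E_0|V|^2+\Gamma^{-2}E_0|\nabla V|^2,\qquad 1-\Delta(t)\le4(E_0|V|^2-1)+2t^2E_0|\nabla V|^2 .$$

The first inequality is due to Hairer and Pavliotis [16]. Part (ii) is an inertial version of Thomson's principle for flows.

*Proof.* The generator is $\mathcal A+\Gamma(\nabla_v^2-v\cdot\nabla_v)$, where $\mathcal A=v\cdot\nabla_x-\nabla\mathcal U\cdot\nabla_v$ is antisymmetric. For fixed $N$ and $\Gamma>0$ the dynamics relaxes exponentially in $L^2$ [17]. Hence the Poisson equation with source $e_0\cdot v$ has a solution $\Psi$, and [16]

$$D=E_0[\Psi\, e_0\cdot v]=E_0[e_0\cdot\nabla_v\Psi]=\Gamma E_0|\nabla_v\Psi|^2 .$$

The weak form of the equation is

$$E_0[f\,e_0\cdot v]=E_0[\Psi\,\mathcal Af]+\Gamma E_0[\nabla_vf\cdot\nabla_v\Psi].\tag{3}$$

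(i) Taking $f=F$ gives $E_0[\nabla F\cdot\nabla_v\Psi]=0$. Thus $D=E_0[(e_0+\nabla F)\cdot\nabla_v\Psi]$, and Cauchy–Schwarz gives the first bound. For $\Gamma=0$, the time derivative of $e\cdot x_0+F$ is $(e_0+\nabla F)\cdot v$. Integration and stationarity give the second bound.

(ii) Take $f=V\cdot v$, and let $\Sigma$ be the symmetric part of $\nabla V$. The divergence condition gives $\mathcal Af=v\cdot\Sigma v-\operatorname{tr}\Sigma$. After a Gaussian integration by parts, Eq. (3) becomes

$$1=E_0[(\Gamma V+\Sigma v)\cdot\nabla_v\Psi]\le\big(\Gamma^2E_0|V|^2+E_0|\Sigma|^2\big)^{1/2}(D/\Gamma)^{1/2}.$$

For $\Gamma=0$, note that $E_0(f-e_0\cdot v)^2=E_0|V|^2-1$ and $E_0(\mathcal Af)^2=2E_0|\Sigma|^2$. During a time at most $t$, the velocity $e_0\cdot v$ therefore changes in $L^2$ by at most

$$2(E_0|V|^2-1)^{1/2}+t(2E_0|\Sigma|^2)^{1/2}.$$

Finally, $1-\Delta(t)$ is half the mean square of this change, averaged over two times in $[0,t]$. ∎

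### 2.3 Local density fluctuations

In the rest of Section 2 the potential is in $Q^+$. Put $m=216$ and $b=6/m=1/36$. Write $\|\cdot\|_j$ for the Sobolev $H^j$ norm and $\|\cdot\|=\|\cdot\|_{-s}$. Then $\langle\zeta,\zeta\rangle_\phi\asymp\|\zeta\|^2$, uniformly in $L$.

Let $\chi$ be a smooth cutoff equal to 1 on the ball $B(0,3)$ and supported in $B(0,4)$. Let $\psi\ge0$ be smooth and supported in $B(0,1)$, with $\int\psi=1$. Their translates are $\chi_x$ and $\psi_x$. Duality and the partition of unity $\int\psi_x\,dx=1$ give the standard bounds

$$\|\zeta\|^2\asymp\int\|\chi_x\zeta\|^2dx,\qquad \|\chi_x\zeta\|^2\le C\!\int_{B(x,5)}\!\|\chi_y\zeta\|^2dy,\qquad \|f\chi_x\zeta\|\le C\|f\|_{C^s(B(x,5))}\|\chi_x\zeta\| . \tag{4}$$

We measure local fluctuations by $X(x)=\|\chi_x\xi\|^2$. Since $\phi$ and $\nabla\phi$ lie in $H^s$,

$$|u(x)|+|\nabla u(x)|\le CX(x)^{1/2},\qquad \eta(B(x,1))\le C\rho+CX(x)^{1/2}.\tag{5}$$

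For an ideal gas $X$ is of order $\rho$. We shall show that here it is at most of order $\rho^b$. The first step is to estimate the probability that a Poisson sample is unusually regular.

Let $\mathcal P$ be the space of polynomials of degree less than $m$ on the unit cube. It has dimension $d$ and carries the $L^2$ norm $|\cdot|$. For a signed measure $\sigma$, let $[\sigma]\in\mathcal P$ have the same integrals against $\mathcal P$ as $\sigma$.

**Lemma 2.** *Let $\pi$ be a Poisson process of constant intensity $M\ge C$ on the unit cube. If $y\in\mathcal P$ and $|y|\le cM$, then*

$$\operatorname{Prob}\big(|y+[\pi-M]|\le C\big)\ge M^{-C}e^{-C|y|^2/M}.$$

*Proof.* Suppose $\sup|y|\le M/2$, and consider the Poisson process of intensity $M-y$. Under its law, $y+[\pi-M]$ has mean zero and mean square at most $3dM/2$. So its norm is at most $\sqrt{3dM}$ with probability at least $1/2$. The relative entropy of this law with respect to the original one is at most $|y|^2/M$. The entropy inequality then gives, for the original law,

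$$\operatorname{Prob}\big(|y+[\pi-M]|\le\sqrt{3dM}\big)\ge\tfrac14e^{-2|y|^2/M}.\tag{6}$$

Now split $\pi$ into independent processes of intensities $M/2,M/4,\dots,M/2^j,M/2^j$. Choose $j$ so that the last intensity lies between a large constant and twice that constant. Apply (6) to these processes in turn, each time with $y$ equal to the discrepancy left by the preceding ones. Each of the $O(\log M)$ steps after the first costs a factor at least $\frac14e^{-12d}$. The final discrepancy is bounded. ∎

**Lemma 3.** *There is $\kappa>0$ such that $E\exp\big(\kappa\sup_{|x|\le1}X(x)\big)\le\exp(C\rho^b)$.*

This is a local law in the sense of Armstrong and Serfaty [18], who treat Coulomb gases by a screening construction. We use partial resampling instead.

*Proof.* Put $Y_R=\int_{B(0,R)}X$, where $R\ge20$ will be fixed independently of $\rho$. Let $0\le h\le1$ be smooth, equal to 1 on $B(0,2)$ and supported in $B(0,3)$. Define

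$$a(x)=\tfrac\pi2h(x/R)^m,\qquad \theta=1-\cos a .$$

Delete each particle independently with probability $\theta(x_i)$, and add a Poisson process of intensity $\rho\theta$. This operation preserves $\Pi$. It changes $\xi$ into $\xi'=\xi\cos a+\zeta$, where the noise $\zeta$ has conditional mean zero.

*Step 1: the mean lowers the energy.* We use the IMS localization identity

$$2H(\xi)-2H(\xi\cos a)=2H(\xi\sin a)+\iint\phi(y-y')\big[1-\cos(a(y)-a(y'))\big]\xi(dy)\xi(dy').$$

The first term on the right is at least $cY_R$ by (4). In the second, insert $\int\psi_x(y)\,dx=1$. With $\tilde a=a-a(x)$, the bracket equals

$$(1-\cos\tilde a(y))+\cos\tilde a(y)\,(1-\cos\tilde a(y'))-\sin\tilde a(y)\sin\tilde a(y').$$

Each summand has a factor whose $C^s$ norm near $x$ is $O(1/R)$. By (4) and the finite range, the contribution of $x$ is at most $CX(x)/R$, and it vanishes for $|x|>4R$. Therefore

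$$H(\xi)-H(\xi\cos a)\ge2\kappa Y_R-\frac CRY_{4R},\tag{7}$$

with $\kappa$ and $C$ independent of $R$. We take $\kappa$ small enough that also $H\ge\kappa\int X$.

*Step 2: the noise can be made small.* Cover $B(0,3R)$ by disjoint cubic cells of side $\ell=\rho^{-1/m}$, and put $\nu=\rho\ell^3$. In a given cell, let $n$ be the original particle number, $q=1+n/\nu$ and $\bar\theta=\max\theta$. Rescale the cell to the unit cube. Then $[\zeta]$ has mean square at most $C\bar\theta\nu q$. Let $C_1$ be a large constant.

If $\bar\theta\nu\le C_1q$, Chebyshev's inequality gives $|[\zeta]|\le Cq$ with probability at least $1/2$.

Suppose instead that $\bar\theta\nu>C_1q$. Then $h(\cdot/R)$ varies by at most a factor 2 on the cell. Otherwise it would be $O(\ell)$ there, and $\bar\theta\nu\le C\ell^{2m}\rho\le C$. Hence $M=\nu\min\theta\ge c\bar\theta\nu$.

Set aside added particles of constant intensity $M$. With probability at least $1/2$, the rest of the noise has a moment polynomial $y$ with $|y|^2\le CMq\le CM^2/C_1$. Lemma 2 then gives $|[\zeta]|\le C$ with probability at least $\rho^{-C}e^{-Cq}$.

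In both cases, the total variation of $\zeta$ in the cell is at most $C(n+\nu)$ on the event described. Let $\|f\|_s\le1$. Since $s\ge m+2$, we have $\|f\|_{C^m}\le C$. A Taylor expansion shows that the cell contributes at most $Cq+C\ell^m(n+\nu)\le Cq$ to $\langle f,\zeta\rangle$.

The cells are independent. By (4) and (5), the sum $Q$ of their values of $q$ satisfies

$$Q\le C_R\,\rho^{b/2}\big(1+Y_{4R}^{1/2}/\rho\big).$$

Thus $\|\zeta\|\le CQ$ with conditional probability at least $\exp(-C_R\rho^{b/2}\log\rho-CQ)$. On this event,

$$H(\xi')-H(\xi\cos a)\le C\|\zeta\|Y_{4R}^{1/2}+C\|\zeta\|^2\le Y_{4R}/R+C_RQ^2 .$$

*Step 3: conclusion.* Together with (7), this shows that for $\rho$ large the conditional expectation of $e^{-H(\xi')}$ is at least

$$\exp\Big(-H(\xi)+2\kappa Y_R-\frac CRY_{4R}-C_R\rho^b\Big).$$

Integrating over $\Pi$ and using its invariance, we obtain

$$E\exp\big(2\kappa Y_R-CY_{4R}/R\big)\le e^{C_R\rho^b}.$$

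The ball $B(0,4R)$ is covered by $729$ balls of radius $R$. Fix $R$ with $729C/R\le\kappa$. Hölder's inequality and translation invariance give $Ee^{CY_{4R}/R}\le Ee^{\kappa Y_R}$. The right side is finite because $H\ge\kappa Y_R$. By Cauchy–Schwarz,

$$Ee^{\kappa Y_R}\le e^{C\rho^b/2}\,(Ee^{\kappa Y_R})^{1/2}.$$

So $Ee^{\kappa Y_R}\le e^{C\rho^b}$. The second bound in (4) finishes the proof, with a smaller $\kappa$. ∎

In particular, $EX\le C\rho^b$ and

$$\bar n=E\langle\psi,\eta\rangle=\rho+O(\rho^{b/2}).\tag{8}$$

### 2.4 The backflow

A tagged particle sits in a correlation hole that it has dug itself. To move it at little cost, we carry the hole along by slightly displacing the other particles. The picture is the backflow of Feynman and Cohen [19]. The change of variables used to implement it follows the transport method of Johansson and of Leblé and Serfaty [20].

**Lemma 4.** *There is a field $V$ as in Lemma 1(ii) with*

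$$E_0|V|^2\le1+C\rho^{-1/4},\qquad E_0|\nabla V|^2\le C\rho^{-1/4}.$$

*Proof.* Set

$$K=\rho^{1/3},\qquad\Lambda=\rho^{1/(3s)},\qquad\varepsilon=\Lambda^4\rho^{-2/3},\qquad\delta=\rho^{-1/4}=\rho^{-1/3+3b}.$$

Note that $\Lambda^8\le\rho^b$.

*Step 1: construction.* Let $G$ be smooth, radial and supported in the unit ball, with $|1-\hat G(k)|\le C\min(1,|k|^{2s})$. This is achieved by imposing unit mass and finitely many vanishing moments. Put $G_r=r^{-3}G(\cdot/r)$, and let $w$ be the smooth radial field with

$$\operatorname{div}w=G_K-G_{1/\Lambda}.$$

By Gauss's law, $w$ vanishes outside $B(0,K)$ and $|\partial^jw(x)|\le C_j(|x|+1/\Lambda)^{-2-j}$. Hence

$$\rho^{-1}\|w\|_{C^{s+1}(B(x,1))}\le C\varepsilon(x),\qquad \varepsilon(x):=\varepsilon\,(1+|x|)^{-2}\,\mathbf 1_{|x|\le K+1}.\tag{9}$$

The map $S(x)=x+w(x)/\rho$ is a diffeomorphism. Call its Jacobian $J$.

Take $x_0$ uniform and an independent configuration $(y_i)$ with law $P$. Place the other particles at $x_i=x_0+S^{-1}(y_i-x_0)$. The resulting measure is invariant when $x_0$ is translated along $e$ with the $y_i$ held fixed. The velocity field of this motion is

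$$\Xi=\big(e,\ (e-\nabla S(r_i)^{-1}e)_{i\ne0}\big).$$

Let $\Phi$ be the density of this measure with respect to the tagged ensemble. Then $V=\Phi\,\Xi$ satisfies $\operatorname{div}(Ve^{-\mathcal U})=0$ and $E_0[V\cdot e_0]=E_0\Phi=1$.

From now on $\eta,\xi,u$ refer to the relative positions $r_i$. Let $\mathcal T$ be the push-forward by $S$ minus the identity, and write

$$\sigma=\rho\,\mathcal T1=G_{1/\Lambda}-G_K+\tau .$$

Expanding $1/(J\circ S^{-1})$ to second order gives $|\tau(x)|\le C\varepsilon(x)$. In particular, $\sigma$ has bounded total variation. By (2) and a change of variables,

$$\log\Phi=\text{const}+u(0)+H(\xi)-H(\xi+\sigma+\mathcal T\xi)+\langle\log J,\xi\rangle .$$

Thus $\Phi=\Phi_0e^{\bar u+A}$, where $\Phi_0$ is a constant, $\bar u=\langle G_K,u\rangle$, and $A=A_*(\xi)+A_1(\xi)+A_2(\xi,\xi)$ with

$$\begin{aligned}
A_*(\zeta)&=\langle\delta_0-G_{1/\Lambda},\zeta\rangle_\phi,\\
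A_1(\zeta)&=\langle\log J,\zeta\rangle-\langle\tau,\zeta\rangle_\phi-\langle\sigma,\mathcal T\zeta\rangle_\phi,\\
A_2(\zeta,\zeta')&=-\langle\mathcal T\zeta,\zeta'\rangle_\phi-\tfrac12\langle\mathcal T\zeta,\mathcal T\zeta'\rangle_\phi .
\end{aligned}$$

Here $\delta_0$ is the unit point mass at the origin.

*Step 2: deterministic bounds.* Define

$$\Theta=1+\rho^{-b}\sup_{|x|\le2K}X(x),\qquad |\zeta|_x=\sup_{|y-x|\le5}\|\chi_y\zeta\|_{1-s}.$$

For $|y|\le 2K-10$ we have $\|\chi_y\xi\|\le\rho^{b/2}\Theta^{1/2}$. By (5), also $\|\chi_y\xi\|_{-2}\le C\rho\,\Theta^{1/2}$. Interpolating to the index $2-s$ costs a factor at most $C\rho^{2/(s-2)}\le C\rho^{b/3}$. Hence

$$|\xi|_x+|\nabla\xi|_x\le C\rho^b\Theta^{1/2}\qquad(|x|\le K+1).\tag{10}$$

For a test function $f$,

$$f\circ S-f=\rho^{-1}\int_0^1w\cdot\nabla f(\cdot+tw/\rho)\,dt .$$

So (9) and duality give $\|\mathcal T(\psi_x\zeta)\|\le C\varepsilon(x)|\zeta|_x$. Likewise $\|\psi_x\log J\|_{s-1}\le C\varepsilon(x)$. Integrating over $x$ and using the finite range of $\phi$,

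$$|A_1(\zeta)|\le C\!\int\!\varepsilon(x)|\zeta|_x\,dx,\qquad |A_2(\zeta,\zeta')|\le C\!\int\!\varepsilon(x)|\zeta|_x|\zeta'|_x\,dx .\tag{11}$$

The Fourier bounds on $G$ and $\phi$ give

$$|A_*(\zeta)|\le C\Lambda^{3/2-s}|\zeta|_0,\qquad \sup|\nabla(\delta_0-G_{1/\Lambda})*\phi|\le C\Lambda^{4-2s}=C\varepsilon ,\tag{12}$$

and the function in the second bound is supported in $B(0,2)$.

Differentiating in $x_0$ varies $\xi$ in the direction $\nabla\xi$. We have $\int\varepsilon(x)\,dx\le C\varepsilon K$ and $\varepsilon K\rho^{2b}\le\delta$. Also $|\nabla_{x_0}\bar u|\le CK^{-1}\rho^{b/2}\Theta^{1/2}$ by (5). Equations (10)–(12) therefore yield

$$|A|+|\nabla_{x_0}\log\Phi|\le C\delta\Theta.\tag{13}$$

Differentiating in $x_i$, $i\neq0$, varies $\xi$ in the direction $-\nabla\delta_{r_i}$. The norm $|\nabla\delta_{r_i}|_x$ is bounded, and it vanishes for $|x-r_i|>9$. Consequently

$$|\nabla_{x_i}\log\Phi|\le C\big[\varepsilon\rho^b(1+|r_i|)^{-2}\Theta^{1/2}+K^{-4}\big]\mathbf 1_{|r_i|\le K+10},$$

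where $K^{-4}$ comes from $\bar u$. Each unit ball in this region contains at most $C\rho\,\Theta^{1/2}$ particles, and $\varepsilon^2\rho^{1+2b}+\rho K^{-5}\le2\delta$. Summing over particles, and treating $\Xi$ in the same way with (9), we get

$$|\nabla\log\Phi|^2+(|\Xi|^2-1)+|\nabla\Xi|^2\le C\delta\,\Theta^2.\tag{14}$$

Finally, the argument for (11) shows that applying $S$ to the configuration hardly changes $\bar u$:

$$|\bar u\circ S-\bar u|=|\langle G_K,\sigma+\mathcal T\xi\rangle_\phi|\le C\delta\Theta.\tag{15}$$

*Step 3: small terms in exponents.* Lemma 3 and a union bound give $P(\Theta>t)\le e^{-c\rho^bt}$ for $t\ge C_2$, with $C_2$ a constant. Let $\Omega$ be any fixed linear combination of $\bar u$ and $u(0)$. By (5), $|\Omega|\le C\rho^{b/2}\Theta^{1/2}$. Hence $Ee^\Omega\ge e^{-C\rho^{b/2}}$.

For fixed $j$, the event $\Theta>C_2$ contributes at most $e^{-c\rho^b}$ to $E[e^{\Omega+\Theta}\Theta^j]$. It follows that

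$$E[e^{\Omega+\Theta}\Theta^j]\le C_jEe^\Omega .\tag{16}$$

Write $\simeq$ for equality up to a factor $1+O(\delta)$. By (16), $Ee^{\Omega+r}\simeq Ee^\Omega$ whenever $|r|\le C\delta\Theta$. By (2), both statements also hold for $E_0$.

*Step 4: the large-scale field.* We have not shown that $\bar u$ is small. Instead we eliminate it by an insertion identity of Widom's type [21]. By the definition of the tagged ensemble,

$$\bar n\,E_0e^{\bar u}=E\sum_i\psi(x_i)\exp\big[(G_K*u)(x_i)-(G_K*\phi)(0)\big].$$

For $|x_i|\le1$, the exponent differs from $\bar u$ by at most $CK^{-1}\rho^{b/2}\Theta^{1/2}$. Moreover $\sum_i\psi(x_i)=\rho+O(\rho^{b/2}\Theta^{1/2})$. With (8) and Step 3, this gives $E_0e^{\bar u}\simeq Ee^{\bar u}$.

The definition of $\Phi$ gives $Ee^{\bar u}=E_0[\Phi\,e^{\bar u\circ S}]$. By (13) and (15), this is $\simeq\Phi_0E_0e^{2\bar u}$. Combining these relations,

$$E_0\Phi^2\simeq\Phi_0^2E_0e^{2\bar u}\simeq\Phi_0Ee^{\bar u}\simeq\Phi_0E_0e^{\bar u}\simeq E_0\Phi=1 .$$

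By (16), also $E_0[\Phi^2\Theta^j]\le C_j$. Now

$$|V|^2=\Phi^2|\Xi|^2,\qquad |\nabla V|^2\le2\Phi^2\big(|\nabla\log\Phi|^2|\Xi|^2+|\nabla\Xi|^2\big),$$

and (14) completes the proof. ∎

## 3. Results and Conclusions

**Theorem.** *Fix any temperature and a potential in $Q^+$ or $Q^\pm$. There are positive constants $c,C,\rho_0$ such that the following holds for all $\rho\ge\rho_0$, $L\ge\rho$ and $\Gamma>0$.*

*(a) If $U\in Q^+$, then*

$$\frac c\rho\le1-\frac D{D_0}\le C\,(1+\Gamma^{-2})\,\rho^{-1/4}.\tag{17}$$

*The state is homogeneous in the following sense: $|\bar n-\rho|\le C\rho^{1/72}$, and for each smooth $f$ supported in a unit ball,*

$$P\Big(\Big|\sum_if(x_i)-\rho\!\int\! f\Big|>C_f\,\rho^{1/72}\Big)\le\exp(-\rho^{1/36}).\tag{18}$$

*For Newtonian dynamics, $1-\Delta(t)\le C(1+t^2)\rho^{-1/4}$ for all $t$, and $1-\Delta(t)\ge c/\rho$ for $t\ge C\rho^{1/72}$.*

*(b) If $U\in Q^\pm$, then $c\rho\le\bar n\le C\rho$ and $D/D_0\le1-c$. For Newtonian dynamics, $\Delta(t)\le1-c$ for $t\ge C$.*

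*Proof.* In case (a), the upper bounds on $1-D/D_0$ and $1-\Delta$ follow from Lemmas 1(ii) and 4. The homogeneity statements follow from Lemma 3 and Eq. (8). It remains to bound the mobility from above in both cases.

Let $\omega$ be the convolution square of a narrow, smooth, nonnegative radial bump. Then $\hat\omega\ge0$ and $\nabla^2\omega(0)<0$. In case (b), the set where $\hat\phi<0$ is bounded and stays away from the origin. We can therefore take the bump so narrow that $k^2\hat\omega\ge-c\hat\phi$ everywhere.

Put $F=\sum_{i\ne0}\partial_e\omega(r_i)$ and $I=E_0\sum_{i\ne0}\nabla^2\omega(r_i)$. For real $\lambda$,

$$E_0|e_0+\lambda\nabla F|^2=1-\tfrac23\lambda I+\lambda^2E_0|\nabla F|^2,\tag{19}$$

$$I=-\nabla^2\omega(0)+\frac{E\langle\xi,\nabla^2\omega*\xi\rangle}{\bar nL^3}.\tag{20}$$

*Case (a).* The numerator in (20) is bounded in absolute value by $CE\|\xi\|^2\le CL^3\rho^b$. Hence $I\ge c$.

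Derivatives of $\omega$ integrate to zero, so $F$ and $\nabla_{x_0}F$ are bounded by $CX(0)^{1/2}$, where $X$ refers to the relative positions. By (5) and (16), $E_0F^2\le C\rho^b$ and $E_0|\nabla F|^2\le C\rho$. Taking $\lambda$ to be a small positive multiple of $1/\rho$ makes (19) at most $1-c/\rho$. Lemma 1(i), applied to $\lambda F$, gives both remaining bounds.

*Case (b).* We first control local particle numbers. Jensen's inequality in (2) gives $z\le\bar n\,e^{\bar n\hat\phi(0)}$, so $\bar n\ge\rho-C$. Let $W_i=\sum_{j\ne i}\phi(x_i-x_j)$. By (2), $E_0e^{W_0}=z/\bar n\le e^{C\rho}$. Hence $E_0(1+W_0^+)^3\le C\rho^3$.

Define $\vartheta(x)=e^{-\epsilon\operatorname{dist}(x,0)}$, $\mathcal N=\sum_i\vartheta(x_i)$ and $n(x)=\eta(B(x,1))$. Since $U\ge U_1\in Q^+$,

$$\langle\sqrt\vartheta\,\eta,\sqrt\vartheta\,\eta\rangle_\phi\ge c\int\vartheta n^2 .$$

The left side differs from $\langle\vartheta\eta,\eta\rangle_\phi$ by at most $C\epsilon^2\int\vartheta n^2$. For a small fixed $\epsilon$ we get

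$$\mathcal N^2\le C\int\vartheta n^2\le C\langle\vartheta\eta,\eta\rangle_\phi\le C\sum_i\vartheta(x_i)(1+W_i^+).$$

Hölder's inequality gives $\mathcal N^4\le C\sum_i\vartheta(x_i)(1+W_i^+)^3$, so $E\mathcal N^4\le C\bar n\rho^3$. As $\bar n\le CE\mathcal N$, we conclude that $\bar n\le C\rho$ and $E\mathcal N^4\le C\rho^4$. It follows that

$$E_0F^2+E_0|\nabla F|^2\le C\bar n^{-1}E\mathcal N^3\le C\rho^2 .$$

Next choose a wave vector $k_0$ of the torus with $\hat\phi(k_0)\le-c$. At fixed $N$, apply the Gibbs variational principle with independent particles of density $L^{-3}(1+\cos k_0\cdot x)$. Their entropy relative to uniform particles is at most $N\log2$. Thus

$$E[\mathcal U\mid N]\le\frac{N(N-1)}{2L^3}\Big(\hat\phi(0)+\tfrac12\hat\phi(k_0)\Big)+N\log2 .$$

Write $\mathcal U$ in Fourier modes and use $EN^2\ge(\bar nL^3)^2$. This gives

$$L^{-3}\sum_{k\ne0}\hat\phi(k)\,E|\hat\eta(k)|^2\le(-c\bar n^2+C\bar n)L^3 .$$

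Since $k^2\hat\omega\ge-c\hat\phi$, Eq. (20) yields $I\le-c\rho$. Taking $\lambda$ to be a small negative multiple of $1/\rho$ makes (19) at most $1-c$. Lemma 1(i) completes the proof. ∎

Equation (17) contains the diffusion anomaly. For every temperature and friction, and all sufficiently large $\rho$,

$$D(\rho^5)>D(\rho)\qquad\text{for all }L\ge\rho^5,$$

with a difference bounded below independently of $L$. At finite $L$, both $D$ and $\bar n$ are smooth in $\rho$, and $\bar n$ is strictly increasing. So $\partial D/\partial\bar n>0$ on some interval between these two states.

For Newtonian dynamics, fix a large $\rho$ and any observation time $t\ge C\rho^{1/72}$. The mean-square displacement at that time is strictly larger at all sufficiently high densities than it is at $\rho$.

The anomaly is not produced by cavitation. By (18), the smoothed local density is uniform to relative accuracy $O(\rho^{-71/72})$ along the whole high-density part of the isotherm. This excludes voids on the scale of the potential, demixing into phases of appreciably different density, and density waves of finite relative amplitude at any fixed wavelength.

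We can now return to the role of the two wells.

**Corollary.** *Let $r_0>0$, and let $U_0$ be any smooth function on $[r_0,\infty)$ that vanishes for large $r$. There are potentials $U^+\in Q^+$ and $U^\pm\in Q^\pm$ that both equal $U_0$ for $r\ge r_0$. If $U_0'(r_0)<0$, both can be taken nonincreasing on $[0,r_0]$, so that no well is added.*

*Proof.* Extend $U_0$ to a smooth radial function on $\mathbb R^3$. If $U_0'(r_0)<0$, choose the extension nonincreasing on $[0,r_0]$. Its transform decays faster than any power. Adding a large multiple of a Wendland function with support radius $r_0$ therefore gives $U^+\in Q^+$.

Now let $g\ge0$ be smooth, radial and nonincreasing, supported in $r\le r_0$, and equal to 1 near the origin. Then $\int k^2\hat g\,dk=-(2\pi)^3\nabla^2g(0)=0$, so $\hat g$ is negative somewhere. Adding a large multiple of $g$ to $U^+$ gives $U^\pm\in Q^\pm$. ∎

The corollary applies to both potentials in Eq. (1), cut off smoothly at any distance beyond the wells, with $r_0$ as small as one wishes. With one choice of core, each has a diffusion anomaly without cavitation at every temperature, and recovers its free mobility completely. With another choice of core and exactly the same wells, neither recovers it.

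The ordering of the well depths, which separated the two cases in Ref. [4], is therefore not a general criterion. Among soft potentials in $Q^+\cup Q^\pm$, the criterion for complete recovery is

$$\lim_{\rho\to\infty}D=D_0\quad\Longleftrightarrow\quad\hat U>0 .$$

This is a rigorous dynamical counterpart of the criterion of Ref. [8]. For this class of potentials it also confirms the expectation of Ref. [10], without a weak-coupling or overdamped approximation.

The theorem concerns bounded cores at high density. It does not cover the unmodified $r^{-12}$ core, so it does not contradict the simulations of Ref. [4]. It also leaves out the exact Gaussian core and transforms that touch zero without changing sign. Part (b) excludes complete recovery, but not a partial increase of $D$. The homogeneity bound does not assert uniqueness of the infinite-volume Gibbs state. Finally, at zero friction our bounds concern finite observation times, and the infinite-time Newtonian coefficient remains open.

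## References

[1] P. C. Hemmer, G. Stell, Phys. Rev. Lett. 24 (1970) 1284.

[2] C. H. Cho, S. Singh, G. W. Robinson, Phys. Rev. Lett. 76 (1996) 1651.

[3] E. A. Jagla, J. Chem. Phys. 111 (1999) 8980.

[4] P. A. Netz, J. F. Raymundi, A. S. Camera, M. C. Barbosa, arXiv:cond-mat/0312465.

[5] N. M. Barraz Jr., E. Salcedo, M. C. Barbosa, arXiv:0906.4389.

[6] J. N. da Silva, E. Salcedo, A. B. de Oliveira, M. C. Barbosa, arXiv:1006.0033.

[7] P. Vilaseca, G. Franzese, arXiv:1004.3186.

[8] C. N. Likos, A. Lang, M. Watzlawek, H. Löwen, Phys. Rev. E 63 (2001) 031206.

[9] P. Mausbach, H.-O. May, Fluid Phase Equilib. 249 (2006) 17.

[10] H. H. Wensink, H. Löwen, M. Rex, C. N. Likos, S. van Teeffelen, arXiv:0710.3111.

[11] D. S. Dean, A. Lefèvre, arXiv:cond-mat/0401421.

[12] V. Démery, O. Bénichou, H. Jacquin, arXiv:1401.5515.

[13] H. Osada, Probab. Theory Relat. Fields 112 (1998) 53.

[14] A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller, arXiv:2606.28009.

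[15] H. Wendland, J. Approx. Theory 93 (1998) 258.

[16] M. Hairer, G. A. Pavliotis, arXiv:0707.2352, Sections 3 and 4.

[17] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. 202 (2009), no. 950.

[18] S. Armstrong, S. Serfaty, arXiv:1906.09848.

[19] R. P. Feynman, M. Cohen, Phys. Rev. 102 (1956) 1189.

[20] K. Johansson, Duke Math. J. 91 (1998) 151; T. Leblé, S. Serfaty, arXiv:1609.08088.

[21] B. Widom, J. Chem. Phys. 39 (1963) 2808.
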